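\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Uniqueness of equivariant trisections of $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to stabilization, the trisections of a closed $4$--manifold which are equivariant for a finite group action, with or without an invariant surface in bridge position. The singular set and the surface together form a $2$--complex, and the only invariant is the list of its vertices and edges which lie entirely in each sector. This solves the two uniqueness problems left open by Meier and Scott. Stabilizing along invariant families of arcs is not enough, and destabilizations cannot be avoided.
\end{abstract}

Let $X$ be a smooth, closed, connected, oriented $4$--manifold on which a finite group $G$ acts smoothly, faithfully and preserving orientation. Let $F\subset X$ be a closed invariant surface, which may be empty, disconnected or nonorientable. We determine when two equivariant trisections of $(X,F)$ are related by stabilization. Isotopies of $X$ will always be equivariant and preserve $F$, corners are introduced and rounded without comment, $\nu$ denotes a regular neighborhood, and $\{i,j,k\}=\{1,2,3\}$.

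The basic case is that of a trivial group and an empty surface. Gay and Kirby~\cite{GK16} showed that $X=X_1\cup X_2\cup X_3$, where each sector $X_i$ is a $4$--dimensional $1$--handlebody, each $X_{ij}=X_i\cap X_j$ is a $3$--dimensional handlebody, and $\Sigma=X_1\cap X_2\cap X_3$ is a closed connected surface. An {\it $i$--stabilization} adds to $X_i$ a neighborhood of a boundary parallel arc in $X_{jk}$. Equivalently, it is a connected sum with one of the three genus one trisections of $S^4$~\cite{MSZ}. They proved that any two trisections have a common stabilization. Meier and Zupan~\cite{MZ17,MZ18} showed that a surface can be made to meet the sectors in trivial disks and the $X_{ij}$ in trivial arcs. The corresponding uniqueness theorem is due to them for $S^4$, and to Hughes, Kim and Miller~\cite{HKM} in general.

For a nontrivial group we need some language. Divide $\mathbb R^2$ into three equal sectors by three rays. A {\it coloring} of a manifold is its decomposition into the preimages of the closed sectors under a map $f$ transverse to the rays and to the origin. The preimages of the rays are its {\it walls}. The maps defining a given coloring form a convex set, so colorings may be described locally, and an invariant coloring is defined by an invariant map.

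Given an invariant coloring of $X$ transverse to $F$, a {\it linear decomposition} of $X_i$ or $X_{ij}$ is a decomposition into $0$-- and $1$--handles, permuted by $G$, such that the stabilizer of each handle acts on it linearly and $F$ meets each handle in a linear subspace or not at all. We also require the core of a $1$--handle to be fixed pointwise by its stabilizer (which subdivision achieves), and to lie in $F$ if $F$ meets the handle. Following Meier and Scott~\cite{MS1}, the coloring is a {\it $G$--trisection} of $(X,F)$ if it is a trisection, each $F\cap X_{ij}$ is a trivial tangle, and each $X_i$ has a linear decomposition whose $1$--handles miss $F$. In their terms, $(X_i,F\cap X_i)$ is linearly parted as a pair.

Meier and Scott proved that $G$--trisections exist and are determined by invariant diagrams. They point out in~\cite[Section 1]{MS1} that two theorems are missing: uniqueness up to stabilization, and a set of moves relating the bridge trisections of equivariantly isotopic surfaces. By equivariant isotopy extension, both ask how two $G$--trisections of one pair $(X,F)$ are related.

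There is an obstruction. Let $S$ be the union of $F$ and the set of points with nontrivial stabilizer. For $x\in S$, let $L_x$ be the subspace fixed by the stabilizer $G_x$ in $T_xF$ if $x\in F$, and in $T_xX$ otherwise. In a linearizing chart at $x$, the set $S$ is the product of $L_x$ with a cone. The components of the sets where $\dim L_x=0,1,2$ are the {\it vertices}, {\it edges} and {\it sheets} of $S$. An edge is an open arc or a circle, and the vertices and edges form a compact graph $\Gamma$.

If $f$ is invariant, averaging shows that $df_x$ has the same image on $L_x$ as on $T_xF$, respectively $T_xX$. So an invariant coloring transverse to $F$ is transverse to every stratum. In particular the vertices lie in the interiors of sectors, and the edges miss $\Sigma$. Let $\Gamma_i$ be the union of the vertices and edges which are contained in $X_i$. We call $(\Gamma_1,\Gamma_2,\Gamma_3)$ the {\it type} of the coloring.

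\begin{theorem}[Existence]\label{T:Existence}
The types of $G$--trisections of $(X,F)$ are exactly the triples of pairwise disjoint invariant subgraphs of $\Gamma$ which together contain every vertex and contain no edge lying in $F$.
\end{theorem}

The existence of at least one $G$--trisection is the theorem of~\cite{MS1}, where it is proved using triangulations.

Next we describe the moves. Take a $0$--handle $B$, with center $x$, in a linear decomposition of $X_{jk}$, and a finite $G_x$--invariant set $O\subset\partial B$ missing the feet of the $1$--handles. Let $K$ be the $G$--orbit of the cone from $x$ to $O$. Remove a thin invariant neighborhood of $K$ from $X_j\cup X_k$ and add it to $X_i$. We call this a {\it stabilization} in the following three cases.

\begin{enumerate}
\item (free) The ball $B$ misses $S$, and $O$ consists of two points.

\item (star) The point $x$ lies in $S$, and $O$ is a single $G_x$--orbit outside $S$.

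\item (meridional) The set $S\cap B$ is a diameter with both ends on $\Sigma$, and $O$ is its pair of ends. We require that afterwards $F$ still meets the sectors in disks and the walls in arcs.
\end{enumerate}

We check below that the result is a $G$--trisection. If $G$ and $F$ are forgotten, each component of $K$ accounts for $|O|-1$ ordinary $i$--stabilizations. For a trivial group, the last two moves are a perturbation and a meridional stabilization in the sense of~\cite{MZ17,MZ18}. Two $G$--trisections are {\it stably equivalent} if they are related by isotopies, stabilizations and their inverses.

\begin{theorem}[Uniqueness]\label{T:Uniqueness}
Two $G$--trisections of $(X,F)$ are stably equivalent if and only if they have the same type.
\end{theorem}

Thus there are finitely many stable classes, and only one if $\Gamma$ is empty. If $F=\emptyset$ and $G$ has prime order with $r$ isolated fixed points, there are exactly $3^r$. Every pair has a preferred class, in which $\Gamma_1$ is the set of vertices and $\Gamma_2=\Gamma_3=\emptyset$. Hence any quantity unchanged by the three moves and by equivariant diffeomorphism, evaluated on this class, is an invariant of the $G$--pair $(X,F)$.

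Free stabilizations alone preserve much more. A {\it pattern} is the restriction to $S$ of an invariant coloring of a neighborhood of $S$, transverse to $F$, such that no sheet has just one color, and such that $F$ meets the sectors in disks and the walls in arcs.

\begin{theorem}\label{T:Pattern}
Every $G$--trisection restricts to a pattern, and every pattern arises in this way. Two $G$--trisections have isotopic patterns if and only if they become isotopic after free stabilizations.
\end{theorem}

We deduce this from a statement with no group in it. Say that a compact manifold $W$ is {\it built on} $R\subset\partial W$ if it is obtained from a collar $R\times I$ by adding $0$-- and $1$--handles; here $R$ may be empty. Let $Q$ be a compact, connected, oriented $4$--manifold with a coloring $\partial Q=R_1\cup R_2\cup R_3$. A {\it relative trisection} is a coloring of $Q$ extending this one, in which the $Q_i$, the $Q_{ij}$ and the triple intersection are nonempty and connected, each $Q_i$ is built on $R_i$, and each $Q_{ij}$ is built on $R_{ij}$.

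\begin{theorem}\label{T:Relative}
Every coloring of $\partial Q$ extends to a relative trisection. Any two extensions become isotopic rel boundary after stabilizations in the interior.
\end{theorem}

When the boundary coloring comes from an open book, this is due to Gay and Kirby~\cite{GK16} and Castro~\cite{Castro}. Fushida-Hardy~\cite{FH} treats boundaries divided into three handlebodies, and proves uniqueness up to interior and boundary moves. We need arbitrary colorings, since for us $R_i$ may be disconnected and may, for instance, have a spherical space form as a component. The first half of our proof follows the handle argument of~\cite{GK16}, and the second half reduces an arbitrary coloring to that situation.

The input from Cerf theory is the elimination of local extrema~\cite{Cerf,Kirby}; see also~\cite{GK11} and~\cite[Section 4]{GK15}. Let $W$ be a compact, connected cobordism of dimension $3$ or $4$ with product sides. Then $W$ has a handle decomposition, ordered by index, with no handles of index $0$ or $\dim W$, except for one such handle when the corresponding end is empty. Any two such decompositions are related, through such decompositions, by isotopies, slides of handles of equal index, and births and deaths of cancelling pairs.

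In dimension $3$ this gives the Reidemeister--Singer theorem in the following form (compare~\cite{Laudenbach}). Let $Y$ be compact, connected and oriented, with $\partial Y$ divided into two subsurfaces. A {\it Heegaard splitting} between them divides $Y$, along a connected surface, into two pieces built on these subsurfaces. Such splittings exist, and any two are isotopic rel boundary after stabilization.

\medskip
\textbf{Proof of Theorem~\ref{T:Relative} when $R_2$ is a product:}
Suppose that $R_2=P\times I$ for a compact, possibly empty, surface $P$, with $R_{12}=P\times 0$ and $R_{23}=(P\times 1)\cup(\partial P\times I)$. Extend $P\times I$ by a collar on $R_{13}$ in $R_3$ to get a product $\partial R_1\times I$. This makes $Q$ a cobordism from $R_1$ to the rest of $R_3$. A handle decomposition as above gives
$$Q=Q_-\cup (Y\times I)\cup(\text{$2$--handles})\cup Q_+ ,$$
where $Q_-$ and $Q_+$ are connected and built on the two ends, $Y$ is connected, $\partial Y=P\cup R_{13}$, and the $2$--handles are attached along a framed link $L\subset Y$.

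Choose a Heegaard splitting of $Y-\nu L$ between $P\cup\partial\nu L$ and $R_{13}$, and put $\nu L$ back into the first piece. We call the resulting splitting $Y=U\cup_\Sigma V$ {\it adapted} to $L$. Set
$$Q_1=Q_-,\qquad Q_2=(U\times I)\cup(\text{$2$--handles}),\qquad Q_3=(V\times I)\cup Q_+ .\eqno(*)$$
Then $Q_{12}=U$, $Q_{13}=V$ and $Q_{23}=(\Sigma\times I)\cup U_L$, where $U_L$ is the result of surgery on $L$. Both $U$ and $U_L$ come from a collar on $P$ and some solid tori by adding $0$-- and $1$--handles, so they are built on $P$. Each component of $\nu L\times I$ forms a $4$--ball together with its $2$--handle, so $Q_2$ is built on $P\times I$. Finally $Q_3$ differs from $Q_+$ by a partial collar. So $(*)$ is a relative trisection.

Conversely, every relative trisection has a stabilization of the form $(*)$. Since $Q_2$ is oriented and built on $P\times I$, it is $U_0\times I$ for some connected $U_0$ built on $P$. The frontier $Y_2=Q_{12}\cup Q_{23}$ of $Q_2$ now has two Heegaard splittings between $R_{12}$ and $R_{23}$, with first pieces $Q_{12}$ and $U_0\times 0$. A $1$--stabilization of the trisection changes $Q_2$ by an isotopy and stabilizes the first splitting. The second is stabilized by adding a solid torus to $U_0$ and attaching a $2$--handle along its core, which does not change $Q_2$. By Reidemeister--Singer we may therefore assume that $Q_2=(U\times I)\cup(\text{$2$--handles})$ as in $(*)$, with $U\times 0=Q_{12}$. Take $V=Q_{13}$, and let $V\times I$ be a collar in $Q_3$.

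It remains to show that $(*)$ is independent of the choices, up to stabilization. For a fixed handle decomposition this is Reidemeister--Singer in $Y-\nu L$, because stabilizing $U\cup V$ is a $2$--stabilization of $(*)$. Slides of $1$--handles and of $3$--handles change $Q_\pm$ and $L$ only by isotopy.

Suppose that a component $L_1$ slides over $L_2$ along a band, giving $L_1'$. The slide takes place in a genus two handlebody $J$, a neighborhood of $L_1$, $L_2$ and the band. We can write $J$ as a thickened pair of pants, with $L_1$, $L_2$ and $L_1'$ parallel to the three cuffs. So the exterior in $J$ of either $L_1\cup L_2$ or $L_1'\cup L_2$ is built on its two tori. A Heegaard splitting of the exterior of $J$ and the other components of $L$ thus gives a single $U\supset J$ adapted to both links. With this choice the slide takes place inside $Q_2$, and $(*)$ is unchanged.

A birth takes place over a small ball $D\subset Y-L$, and we isotope $\Sigma$ to meet $D$ in an equatorial disk. After the birth of a $1$--$2$ pair, $D$ is replaced by $D\#(S^1\times S^2)$ and $L$ gains the component $S^1\times\mathrm{pt}$. After the birth of a $2$--$3$ pair, $L$ gains a $0$--framed unknot in $D$. In both cases, enlarge $U$ by a neighborhood of the new component and an unknotted tube in $D$. This splitting is adapted, and $(*)$ changes only in a $4$--ball over $D$. The change is a connected sum with the genus one trisection which $(*)$ assigns to $S^4$ with one cancelling pair. So it is a stabilization.

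Stabilizations commute and are unique up to isotopy, so any two relative trisections have a common stabilization. $\Box$

\medskip
\textbf{Proof of Theorem~\ref{T:Relative} in general:}
Choose a Heegaard splitting of each component of $R_2$ between $R_{12}$ and $R_{23}$, and thicken the splitting surface $P$. This gives $R_2=A\cup(P\times I)\cup B$, with $A$ built on $R_{12}$ and $B$ built on $R_{23}$ less a collar. Let $C\subset Q$ be a collar on $R_2$, pinched along $\partial R_2$, and let $Q'$ be the closure of $Q-C$. From now on we regard $A$, $P\times I$ and $B$ as lying in the frontier of $C$, and we color $\partial Q'$ by
$$R_1\cup A,\qquad P\times I,\qquad R_3\cup B .$$
The case already proved applies to $Q'$.

Adding $C$ to the second sector of a relative trisection of $Q'$ gives a relative trisection of $Q$. Indeed, $A$ and $B$ contribute only $0$-- and $1$--handles to $Q_1$, $Q_{12}$, $Q_3$ and $Q_{23}$, and $Q_2$ is $C$ with $0$-- and $1$--handles added. This proves existence. The construction commutes with stabilization and with isotopy rel boundary. So for uniqueness it suffices to show that every relative trisection of $Q$ arises from $Q'$ after stabilization and isotopy.

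Since $Q_2$ is built on $R_2$, we may assume that $Q_2=C\cup Z$. Sliding the feet of the handles into $P\times I$, we may take $Z$ to be built on $P\times I$. Then $A$ and $B$ lie in the frontier $Y_2$ of $Q_2$. Deleting $C$ leaves a relative trisection of $Q'$ provided that
\begin{itemize}
\item[(i)] $A\subset Q_{12}$, $B\subset Q_{23}$, and the triple intersection $\Sigma$ is a Heegaard surface for $Y_2-(A\cup B)$;
\item[(ii)] $Q_1$ is built on $R_1\cup A$, and $Q_3$ is built on $R_3\cup B$.
\end{itemize}
Isotopies of $Y_2$ rel boundary extend to $Q$, so we are free to move $A$ and $B$ relative to $\Sigma$. Condition (i) is arranged by $1$--stabilizations and Reidemeister--Singer in $Y_2$.

To get (ii) we duplicate handles. Write $A$ as $A_0$ with $1$--handles attached, where $A_0$ consists of a collar on $R_{12}$ and some $0$--handles. By (i), $Q_{12}$ is a thickening of $A$ with further $0$-- and $1$--handles. So the cores of the $1$--handles of $A$ are parallel to disjoint arcs in $\Sigma$. Push the interiors of these arcs slightly into $Q_{23}$, and $1$--stabilize along them. For each $1$--handle of $A$, this gives $Q_{12}$ a parallel $1$--handle, and gives $Q_1$ the $4$--dimensional thickening of the latter. Isotope $A$ in $Y_2-B$ so that its $1$--handles become the new ones.

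Condition (i) still holds, since the old handles now count among the further handles of $Q_{12}$, while $Q_{23}-B$ has only lost neighborhoods of boundary parallel arcs. Before stabilizing, $Q_1$ was built on $R_1$, and hence on $R_1\cup A_0$, which is $R_1$ together with a collar and disjoint $3$--balls. The new handles extend the collar on $R_1\cup A_0$ to a collar on $R_1\cup A$. So $Q_1$ is now built on $R_1\cup A$.

Do the same for $B$, using $3$--stabilizations along arcs close to $\Sigma$. These miss $A$ and do not change the pair $(Q_1,R_1\cup A)$. Now (i) and (ii) both hold. $\Box$

\medskip
We return to $X$. Given an invariant coloring near $S$ which is transverse to $F$, form an invariant regular neighborhood $N$ of $S$ from small balls about the vertices, thinner tubes about the edges, and still thinner disk bundles over the sheets. By transversality we can choose the fibers so that the coloring of each piece is pulled back from its stratum. The group acts freely outside $N$, so
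$$Q=(X-\operatorname{int}N)/G$$
is a compact, connected, oriented $4$--manifold with a colored boundary.

\begin{lemma}\label{L:Criterion}
For an invariant coloring of $X$ transverse to $F$, with $N$ sufficiently thin, the following are equivalent.
\begin{itemize}
\item[(a)] The coloring is a $G$--trisection.
\item[(b)] The $X_i$, the $X_{ij}$ and $\Sigma$ are nonempty and connected, the $X_i$ and $X_{ij}$ have linear decompositions, and $F$ meets them in disks and arcs respectively.
\item[(c)] The coloring restricts to a pattern on $S$ and induces a relative trisection of $Q$.
\end{itemize}
The implication from (c) to (a) holds for any $N$ as above.
\end{lemma}

\textbf{Proof:}
Assume (a). Only the decomposition of $X_{ij}$ is in question. By~\cite[Section 3.2]{MS1}, an invariant trivial tangle has an invariant family of bridge disks, disjoint except along the strands. A regular neighborhood of a strand together with its disks is a linear ball, with the strand as a diameter, and it is cut off from $X_{ij}$ by disks. What remains is a union of handlebodies, and every finite group action on a $3$--dimensional handlebody has a linear decomposition~\cite[Section 3.1]{MS2}. This gives (b).

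Assume (b). Let $W$ be $X_i$ or $X_{ij}$, and let $W'$ be the union of its handles which meet $S$. The other handles are permuted freely, and we take $N$ to miss them. The core graph of $W'$ lies in $S$. Its complement in $W'$ is equivariantly a product $\partial W'\times(0,1]$, in which $S$ is a union of intervals $\mathrm{pt}\times(0,1]$. It follows that every sheet meeting $X_i$ reaches $\partial X_i$, so we have a pattern. It also follows that removing a regular neighborhood of $S$ from $W'$ leaves a collar on the frontier of that neighborhood. So $Q_i$ is built on $R_i$ and $Q_{ij}$ on $R_{ij}$. The pieces of $Q$ are connected because $S$ has codimension at least two in each piece of $X$. This gives (c).

Assume (c). Each $Q_{ij}$ is obtained from the central surface by adding handles of index at least two, and each $Q_i$ is obtained from $Q_{ij}\cup Q_{ik}$ in the same way. So the fundamental group of the central surface maps onto $\pi_1(Q)$, and the preimages in $X-\operatorname{int}N$ of all the pieces are connected. They remain connected when the pieces of $N$ are added. Moreover $X_i$ and $X_{ij}$ are obtained from their intersections with $N$ by adding collars and freely permuted $0$-- and $1$--handles which miss $F$. It thus suffices to decompose these intersections.

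For $N\cap X_i$, start with tubular neighborhoods of the disks of $F\cap X_i$. These are linear $0$--handles, since finite group actions on a disk are linear and equivariant vector bundles over a linear disk are trivial. The remaining parts of $\Gamma\cap X_i$ contribute linear $0$-- and $1$--handles. Each remaining piece of a sheet has some boundary on a wall, because no sheet has just one color. So in the quotient it can be attached to what precedes it using only $0$-- and $1$--handles. The disk bundles over the lifts of these handles are linear $0$-- and $1$--handles.

Likewise $N\cap X_{ij}$, which is a neighborhood of a graph, has a decomposition in which each arc of $F$ is a diameter of a $0$--handle and misses the $1$--handles. So $X_{ij}$ is a handlebody and the tangle is trivial. This gives (a). $\Box$

\medskip
The last paragraph also shows that the moves are always available. We may subdivide the graph $S\cap X_{jk}$, so there is a star stabilization at any of its points outside $\Sigma$. Any arc of $S\cap X_{jk}$ which lies in a sheet and ends on $\Sigma$ is the diameter of a $0$--handle, as a meridional stabilization requires.

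To see that a stabilization is again a $G$--trisection, we check (b). The sectors $X_j$ and $X_k$ lose parts of a boundary collar, so they are unchanged as $G$--pairs. Each of $X_i$, $X_{ij}$ and $X_{ik}$ gains the orbit of a linear $0$--handle with $|O|$ linear $1$--handles. In $X_{jk}$, the ball $B$ is replaced by $(\partial B-\nu O)\times I$, which meets $S$ in vertical arcs. The surface $\partial B-\nu O$ is connected and has nonempty boundary. So it has an invariant decomposition into $0$-- and $1$--handles, with the points of $S$ at centers of $0$--handles and with the old feet inside $0$--handles. Multiplying by $I$ gives a linear decomposition of the new $X_{jk}$. All the pieces stay connected. Finally, $F$ still meets them in disks and arcs: a star stabilization adds small disks to $F\cap X_i$ and subdivides arcs, and for a meridional stabilization this was assumed.

\medskip
\textbf{Proof of Theorem~\ref{T:Pattern}:}
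A $G$--trisection restricts to a pattern by Lemma~\ref{L:Criterion}. Given a pattern, choose $N$, extend the coloring of $\partial Q$ by Theorem~\ref{T:Relative}, and lift to $X$. The result is a $G$--trisection by the same lemma. Free stabilizations do not change the pattern.

Now suppose that invariant maps $f_0$ and $f_1$ define $G$--trisections with the same pattern, and put $f_t=(1-t)f_0+tf_1$. Open sectors and rays are convex, so every $f_t$ gives this pattern. We claim that $f_t$ is transverse on each stratum. At a point on a wall, the components of $df_0$ and $df_1$ normal to the ray, restricted to the stratum, have the same kernel and the same positive side. At a triple point of a sheet, the restrictions of $df_0$ and $df_1$ differ by a linear map of $\mathbb R^2$ preserving each of the three rays, which is a positive scalar. This proves the claim, and so the $f_t$ are colorings on a neighborhood of $S$.

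In a linearizing chart at $x\in S$ we can therefore find a vector field $\xi_t$ with values in $L_x$ such that $\partial_t+\xi_t$ is tangent to the moving walls. Such a field is tangent to $F$. Patch these fields by a partition of unity, average over $G$, and cut off away from $S$. The flow is an isotopy after which the two trisections agree near $S$.

Choose a thin $N$ inside the region where they agree. By Lemma~\ref{L:Criterion} we get two relative trisections of $Q$, and by Theorem~\ref{T:Relative} they become isotopic rel boundary after stabilization. The stabilizations lift to free stabilizations, and the isotopy lifts and extends over $N$ by the identity. $\Box$

\medskip
The same interpolation shows that two colorings which agree on $\Gamma$ can be isotoped to agree near $\Gamma$.

What is left is a problem in dimension two. We use the following operations on colorings of $S$, each performed along a whole $G$--orbit. Compactly supported changes and isotopies in the quotient of an edge or sheet extend to $X$ through a tubular neighborhood, so we may work in these quotients. A {\it region} is a component of the set of points of one color.

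\begin{enumerate}
\item (blister) At a point of $S$ on a $jk$--wall, other than a triple point, recolor a small neighborhood with the color $i$.

\item (cut) In the quotient of a sheet, take an embedded arc crossing a region of color $i$ from an $ij$--wall to an $ik$--wall. Push the colors $j$ and $k$ along the arc from its two ends until they meet in a short new $jk$--wall.
\end{enumerate}

On a surface these are the dipole moves of Ferri and Gagliardi~\cite{FG}. If both ends of an arc lie on $ij$--walls, we can still cut along it after making a blister at one end. We call the result of a sequence of blisters, cuts and isotopies a {\it refinement}. A refinement of a pattern is a pattern.

\medskip
\textbf{Proof of uniqueness, Theorem~\ref{T:Uniqueness}:}
A stabilization can change the coloring of $\Gamma$ only by inserting short segments where edges cross a wall. So it preserves the type.

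For the converse, note that a star stabilization makes a blister in the pattern, and that a meridional stabilization along the short new wall undoes a cut. Every pattern is realized, and determines the stable class, by Theorem~\ref{T:Pattern}. So two $G$--trisections are stably equivalent whenever the pattern of one refines that of the other. It suffices to show that two patterns of the same type have a common refinement.

We first match them on $\Gamma$. They already agree on the vertices and on the edges with just one color. Along any other arc of $\Gamma/G$, the colors spell a word of length at least two, with adjacent letters distinct, and the two words have the same first letter and the same last letter. A circle is treated in the same way, after making a blister if necessary so that the color $1$ occurs, and opening the circle at a point of that color.

A blister is a substitution $ij\to ikj$. A word of length at least four is equivalent under these substitutions to a shorter one, of length at least two. Indeed, either it has three distinct consecutive letters, or it contains $ijij$, and
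$$ijij\ \to\ ijikj\ \leftarrow\ ijkj\ \leftarrow\ ikj\ \leftarrow\ ij .$$
Since also $iji\to ijki\leftarrow iki$, all words of length at least two with given end letters are equivalent. Two substitutions applied to one word either coincide or commute, so equivalent words have a common descendant. After refinement, then, our patterns agree on $\Gamma$, and hence, after an isotopy, near $\Gamma$.

Removing a small neighborhood of $\Gamma$ from the quotient of a sheet leaves a compact connected surface $E$. It has two nonconstant colorings which agree near $\partial E$. We find a common refinement by working in the interior of $E$.

We may assume that the color $2$ does not occur on $\partial E$. For a boundary arc of color $2$, make the same cut in both colorings along a nearby parallel arc. For a boundary circle of color $2$, the adjacent region has a $12$--wall, after a blister if necessary. Isotope a finger of this wall to the same position near the circle in both colorings, and cut along an arc which leaves the finger, follows the circle, and returns. The regions of color $2$ meeting $\partial E$ are now the same in both colorings, and we delete a thin neighborhood of them from $E$. The colorings remain nonconstant.

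Call a coloring of $E$ {\it graphic} if the following hold: the color $1$ occurs; each region of color $1$ is an interior disk, or a collar on a single boundary arc or circle of that color; and each region of color $2$ is a quadrilateral. Up to isotopy such a coloring is the thickening of an embedded graph, with a node for each region of color $1$ and an arc for each region of color $2$.

Every nonconstant coloring has a graphic refinement. Make a blister if necessary so that the color $1$ occurs, and cut the regions of color $1$ into the required shapes. Then cut the regions of color $2$ into disks. This changes the regions of color $1$ only by isotopy and by adding disks. A disk of color $2$ has $2m\ge 0$ triple points on its boundary. A blister on its boundary increases $m$ by one. If $m\ge 3$, a cut from its first side to its fourth divides it into a quadrilateral and a $(2m-2)$--gon. So we can arrange that $m=2$ throughout.

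Refinement can enlarge the graph in three ways.
\begin{itemize}
\item To subdivide an arc, make a blister of color $1$ on a $23$--side of its quadrilateral, and cut from the blister to the opposite side.
\item To add an arc ending at a new node, make a blister of color $2$ on a $13$--wall, and then a blister of color $1$ on its $23$--side.
\item To add an arc between existing nodes, along any embedded path in a region of color $3$, make a blister of color $2$ at one end and cut along the path.
\end{itemize}
Now put our two graphs in general position, keeping their common nodes along $\partial E$. Take their union, with a node at each crossing, and add arcs to make it connected. This graph is obtained from either of the original ones by subdividing arcs and then adding arcs one at a time, each attached to the part already present. Its thickening is a common refinement. $\Box$

\medskip
\textbf{Proof of existence, Theorem~\ref{T:Existence}:}
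By transversality, the $\Gamma_i$ are disjoint invariant subgraphs containing all the vertices. An edge of $F$ meets each linear disk of $F\cap X_i$ in radial segments, so it is not contained in $X_i$. The conditions are therefore necessary.

Given such a triple, give $\Gamma_i$ the color $i$. Color each remaining edge of $\Gamma/G$ by a nonconstant word compatible with its ends. Pull this back to a neighborhood of $\Gamma$, extend it over the quotient of each sheet by a generic map giving a nonconstant coloring, and pull back to a neighborhood of $S$.

It remains to arrange that $F$ meets the sectors in disks and the walls in arcs. No edge of $F$ has just one color, so each component of $\Gamma\cap F\cap X_i$ is a tree. By cuts in the sheets of $F$, separate off a regular neighborhood of each such tree, and divide all the other regions into disks. Then make a blister on each closed wall in $F$. We have not changed the coloring of $\Gamma$, so this is a pattern of the given type, and Theorem~\ref{T:Pattern} realizes it. $\Box$

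\medskip
The most direct equivariant version of the classical move would stabilize along an invariant family of disjoint arcs in $X_{jk}$. This does not suffice. Let the tetrahedral group $A_4$ act on $S^4\subset\mathbb R^3\oplus\mathbb R^2$ by rotating the first summand, with $F=\emptyset$. Here $\Gamma$ is the fixed circle, so there are exactly four stable classes. Since $A_4$ preserves no line in $\mathbb R^3$, an invariant family of disjoint arcs in $X_{jk}$ must miss this circle. Stabilizing along it cannot change the number of times the circle crosses the walls, and by Theorem~\ref{T:Pattern} that number can be arbitrarily large. With arcs alone there would be infinitely many classes.

Nor can stable equivalence in Theorem~\ref{T:Uniqueness} be replaced by the existence of a common stabilization. Let $\mathbb Z/2$ act on $T^2\times S^2$ by rotating the sphere, with $F=\emptyset$. Then $\Gamma$ is empty, so all equivariant trisections are stably equivalent. Let $a$ and $b$ be circles meeting transversely once in one of the two fixed tori. By Theorem~\ref{T:Pattern}, one trisection has $a$ in the interior of $X_1$, and another has $b$ in the interior of $X_2$. Stabilizations take place near the walls, so they preserve these properties up to isotopy. A common stabilization would make $a$ and $b$ isotopic to disjoint circles in the torus, which is impossible.

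\end{document}
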